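\documentclass[aps,prl,twocolumn]{revtex4-1}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Isophases of Non-Markovian Oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Average isophases are sections of the state space on which the mean first return time is constant. Their theory has so far relied on the Markov property. We develop it for stationary ergodic oscillations in any dimension, with arbitrary memory and hidden variables. Given a bound on the slope of the sections, we show that through every point there is a section whose mean return time is constant wherever the bound is not attained. If trajectories cross the sections once per cycle, these sections are unique and define a global phase. An iterative procedure converges to them from any initial guess, and a single time series determines them consistently. An explicit inequality guarantees that they are exact isophases. For the Stuart-Landau oscillator with telegraph noise, exact isophases exist if the noise is weak, while for slow noise none obeys the slope bound.
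\end{abstract}

\maketitle

One phase variable is often enough to describe how an oscillator keeps time, responds to a stimulus, or synchronizes~\cite{Winfree,Kuramoto,PRK}. For a stable limit cycle, isochrones extend this variable to the whole basin~\cite{Guckenheimer}. For irregular oscillations, Schwabedal and Pikovsky~\cite{SP} replaced the isochrones by \textit{isophases}, sections whose mean first return time (MFRT) does not depend on the starting point. They found such sections numerically, by shifting a trial section until its return times agreed. They also applied the definition to non-Markovian models and to measured signals.

The theory developed since then is Markovian. Cao, Lindner, and Thomas~\cite{Cao} used the backward Kolmogorov equation to prove existence and uniqueness of isophases for nondegenerate diffusions in a planar annulus, and discussed higher dimensions. Their equation has been solved for isotropic oscillators~\cite{Holzhausen1}. The resulting phase has been used to study interval correlations~\cite{Holzhausen2}, compared with the asymptotic phase~\cite{TL,Perez}, and employed in reduced phase equations~\cite{Houzelstein}; a pathwise approach is given in~\cite{Engel}. For chaotic oscillators, sections with nearly constant return times were constructed numerically in~\cite{Chaos}.

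A measured signal, however, usually shows only some of the variables, and then no backward equation is available. To our knowledge it has remained open whether isophases exist in this case, whether they are unique, and whether an iteration finds them. In this letter we address these questions without equations of motion. The main observation is that, for two Poincar\'e sections, \textit{either} crossing point shows which section is crossed first. This fact takes the place of the Markov property. We first prove existence and uniqueness for a slope-limited form of the problem, and convergence of an iteration. We then show when the solutions are exact isophases, work out an example, and finally treat observed data.

We begin with the definitions. The observed process consists of an unwrapped angle $\theta(t)$ and amplitudes $r(t)$ in a compact convex set $R\subset\mathbb{R}^d$ with nonempty interior. We assume that the paths are continuous, that $(\theta\bmod 2\pi,r)$ is stationary and ergodic, and that $\theta(t)/t\to2\pi/T$ as $t\to\pm\infty$, with $0<T<\infty$. A section is a graph $\theta=g(r)$. We fix $L>0$ and call $g$ \textit{admissible} if $|g(r)-g(r')|\le L|r-r'|$ for all $r,r'$. Its passage times, crossing points, and return times are
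\begin{equation}\begin{aligned}
\tau_n[g]&=\inf\{t:\ \theta(t)-g(r(t))\ge 2\pi n\}\;,\\
r_n[g]&=r(\tau_n[g])\;,\qquad T_n[g]=\tau_{n+1}[g]-\tau_n[g]\;.
\end{aligned}\end{equation}

Brackets $\langle\cdot\rangle$ denote the average over the cycles of a long record. Formally, this is the Palm expectation for the events $\tau_n[0]$, with $\tau_0[0]=0$. The shift by one cycle preserves it and is ergodic, and $\langle\tau_n[0]\rangle=nT$~\cite{Palm}. If $|g|\le2\pi j$ with an integer $j$, then
\begin{equation}
\tau_{-j}[0]\le\tau_0[g]\le\tau_j[0]\;.
\label{eq:dom}
\end{equation}
Thus the mean passage time $M[g]=\langle\tau_0[g]\rangle$ is finite, and stationarity gives $\langle T_0[g]\rangle=T$ for every section. An \textit{isophase} is a section for which, almost surely,
\begin{equation}
m_g(r)\equiv\big\langle T_0[g]\;\big|\;r_0[g]=r\big\rangle=T\;.
\label{eq:iso}
\end{equation}
The average over the prehistory, which Ref.~\cite{SP} calls for, is taken here with the weights that the record itself supplies. For a strong Markov process, $m_g$ is the usual MFRT.

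Throughout we exclude grazing: for each admissible $g$, the function $\theta-g(r)$ almost surely takes positive values arbitrarily soon after $\tau_0[g]$. This does not forbid rough paths or repeated crossings. It implies that $\tau_0[g_k]\to\tau_0[g]$ almost surely when $g_k\to g$ uniformly. By (\ref{eq:dom}) and dominated convergence, $M[g]$ and the averages $\langle T_0[g]f(r_0[g])\rangle$ and $\langle f(r_0[g])\rangle$ with continuous $f$ depend continuously on $g$ and $f$.

As an example below shows, Eq.~(\ref{eq:iso}) may have no admissible solution. We therefore call an admissible section $g$ \textit{balanced} if
\begin{equation}
\big\langle\,(T_0[g]-T)\,(f-g)(r_0[g])\,\big\rangle\le0
\label{eq:bal}
\end{equation}
for all admissible $f$. One would like to move the section forward where the MFRT is too long, and backward where it is too short. Condition (\ref{eq:bal}) says that no admissible deformation does this on average. Every admissible isophase is balanced. (Inequalities with a slope constraint are familiar from the theory of sandpiles~\cite{Prigozhin}.)

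\textit{Theorem 1. There is a balanced section through every point, and one with every prescribed value of $M$. On a balanced section, $m_g=T$ at almost every crossing point that does not lie on a straight segment along which $g$ has slope exactly $L$.}

For the proof we use Ky Fan's inequality~\cite{Fan}: if $\Phi(g,f)$ is continuous in $g$ and affine in $f$ on a compact convex set, and $\Phi(g,g)=0$, then some $g$ satisfies $\Phi(g,f)\le0$ for all $f$. The admissible functions vanishing at a point $r_*$ form such a set, by the Arzel\`a-Ascoli theorem. For $g$ in this set put $\tilde g=g+c(g)$, where the constant $c(g)$ is fixed either by $\tilde g(r_*)=\theta_*$ or by $M[\tilde g]=s$. In the second case $c(g)$ is well defined and continuous, because $M[g+c]$ is continuous, increases strictly with $c$, and gains $T$ when $c$ gains $2\pi$. Take
\begin{equation}
\Phi(g,f)=\big\langle(T_0[\tilde g]-T)\,(f-g)(r_0[\tilde g])\big\rangle\;.
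\label{eq:fan}
\end{equation}
The first factor has zero mean, so constants added to $f$ or $g$ in the second factor drop out. Hence the section $\tilde g$ given by Ky Fan's inequality is balanced.

For the last assertion, let $g$ be balanced and consider the signed measure
\[
F_g(dr)=\big\langle(T_0[g]-T)\,\one\{r_0[g]\in dr\}\big\rangle\;.
\]
It vanishes exactly when $g$ is an isophase, and its positive and negative parts have equal mass. By (\ref{eq:bal}), $g$ maximizes $\int f\,dF_g$ over admissible $f$. The Kantorovich-Rubinstein theorem~\cite{Villani} says that this maximum equals $L\int|r-r'|\,d\Pi$ for some measure $\Pi(dr,dr')$ whose marginals are these two parts. The maximum also equals $\int[g(r)-g(r')]\,d\Pi$. Therefore $\Pi$-almost every pair satisfies
\begin{equation}\begin{gathered}
g(r)-g(r')=L|r-r'|\;,\\
m_g(r)>T>m_g(r')\;.
\end{gathered}\label{eq:pair}\end{equation}
In particular $r\ne r'$, and $g$ has slope $L$ on the segment joining the two points. This proves the theorem.

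Next we turn to uniqueness. From now on we assume that, almost surely,
\begin{equation}
\theta(t)-\theta(t')>L\,|r(t)-r(t')|\quad\text{for all }t>t'\;.
\label{eq:cone}
\end{equation}
For smooth paths it suffices that $\dot\theta>L|\dot r|$. Then $\theta-g(r)$ increases strictly, so each admissible graph is a Poincar\'e section, crossed once per cycle without grazing. We put
\[
\dist(g,h)=\big\langle|\tau_0[g]-\tau_0[h]|\big\rangle
\]
and identify sections at zero distance.

\textit{Theorem 2. For two balanced sections $g,h$, the difference $\tau_0[h]-\tau_0[g]$ is almost surely positive, almost surely zero, or almost surely negative. Hence there is exactly one balanced section $g_s$ with $M[g_s]=s$, and every admissible isophase is one of the $g_s$.}

We derive this from a comparison inequality, which will also serve for the iteration. It is modeled on the $L^1$ contraction principle for conservation laws~\cite{Kruzhkov,CT}. Say that an admissible $g$ \textit{fits} an integrable random time $Y$ if
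\begin{equation}
\big\langle(Y-\tau_0[g])\,(f-g)(r_0[g])\big\rangle\le0
\label{eq:fit}
\end{equation}
for all admissible $f$. Thus $g$ is balanced if it fits $\tau_1[g]-T$. Let $g$ fit $Y$ and let $h$ fit $Z$. Write $D_n=\tau_n[h]-\tau_n[g]$, $D_n^+=\max(D_n,0)$, and $\chi=\one\{D_0>0\}$. We claim that
\begin{equation}
\langle D_0^+\rangle\le\langle\chi\,(Z-Y)\rangle\;.
\label{eq:comp}
\end{equation}

Indeed, let $U=\{r:h(r)>g(r)\}$. The function $f=\max(g,\min(h,g+\epsilon))$ is admissible, and $(f-g)/\epsilon$ tends boundedly to $\one_U$ as $\epsilon\downarrow0$. We insert it in (\ref{eq:fit}). In the inequality for $h$ we insert $f=\min(h,\max(g,h-\epsilon))$, for which $(f-h)/\epsilon\to-\one_U$. This gives
\begin{equation}\begin{aligned}
\big\langle(Y-\tau_0[g])\,\one_U(r_0[g])\big\rangle&\le0\;,\\
\big\langle(Z-\tau_0[h])\,\one_U(r_0[h])\big\rangle&\ge0\;.
\end{aligned}\label{eq:two}\end{equation}
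At the time $\tau_0[g]$, the increasing function $\theta-h(r)$ equals $(g-h)(r_0[g])$. Its zero therefore lies in the future exactly when $r_0[g]\in U$. Likewise, at the time $\tau_0[h]$, the zero of $\theta-g(r)$ lies in the past exactly when $r_0[h]\in U$. So, although the two crossing points differ,
\begin{equation}
\one_U(r_0[g])=\chi=\one_U(r_0[h])\;.
\label{eq:key}
\end{equation}
Subtracting the two inequalities (\ref{eq:two}) yields (\ref{eq:comp}).

For balanced sections $Z-Y=D_1$, so that
\[
\langle D_0^+\rangle\le\langle\chi D_1\rangle\le\langle D_1^+\rangle=\langle D_0^+\rangle\;.
\]
Equality must hold throughout, which means that $D_1>0$ implies $D_0>0$ almost surely. The two events have equal probabilities, so $\{D_0>0\}$ is invariant under the cycle shift. By ergodicity its probability is $0$ or $1$. Exchanging $g$ and $h$ completes the proof of Theorem~2.

The sections $g_s$ provide a global phase. Suppose that every open set of the state space is visited. If $g>h$ somewhere, the region $h(r)<\theta<g(r)$ is visited, so $\tau_0[g]>\tau_0[h]$ with positive probability. Hence $g_s$ is unique as a function, and nondecreasing in $s$. By compactness it depends continuously on $s$, and convergence in $\dist$ at fixed $M$ is uniform convergence. Since $g_{s+T}=g_s+2\pi$, these sections fill the state space, and we set $\varphi=2\pi s/T$ on $g_s$. This is ambiguous only where two sections touch. Two sections with rational $s$ then touch there too, so by Theorem~2 almost every trajectory avoids all such points. For $s<s'\le s+T$, the fraction of time spent between $g_s$ and $g_{s'}$ is $(s'-s)/T$. Thus $\varphi$ is uniformly distributed, which is the property required of a phase in~\cite{Kralemann}.

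The identity (\ref{eq:key}) does not depend on the shape of the sections. For any two separating surfaces that are bounded in $\theta$ and crossed once per cycle, $\chi$ is a function of either crossing point. If both have constant MFRT, then (\ref{eq:two}) holds for $\chi$ with equality, and the proof applies unchanged. So whenever the $g_s$ are isophases, they are the only such surfaces with constant MFRT, and they depend neither on $L$ nor on the coordinates.

Single crossing, on the other hand, cannot be dropped. Let a trajectory run along $r=0$ and stop in each cycle at $\theta=-\epsilon/2$ for two excursions, to $r=1$ and to $r=-1$, in an order decided by a coin. Each of the sections $\theta=\pm\epsilon r$ is always first reached at the same point, so both satisfy (\ref{eq:iso}). Yet they are passed in random order. In general such reversals are controlled by the recrossings. Without (\ref{eq:cone}), Eq.~(\ref{eq:key}) still holds outside the event $\mathcal B$ that the unwrapped trajectory meets one of the two graphs more than once. Since $D_1^+-\chi D_1\ge|D_1|\one\{D_0D_1<0\}$, the same computation gives, for balanced $g,h$,
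\begin{multline*}
\big\langle|D_1|\,\one\{D_0D_1<0\}\big\rangle\\
\le\big\langle(|T_0[g]-T|+|T_0[h]-T|)\,\one_{\mathcal B}\big\rangle\;.
\end{multline*}

Returning to condition (\ref{eq:cone}), we now show that a semi-implicit version of the procedure of Ref.~\cite{SP} always converges. Fix $0<\alpha<1$. Given an admissible $g$, let $Sg$ be a section that fits
\begin{equation}
Z[g]=\tau_0[g]+\alpha\,(T_0[g]-T)\;.
\label{eq:step}
\end{equation}
In words, each crossing is delayed, on average and as far as the slope bound allows, by a fraction $\alpha$ of the mismatch of its return time.

\textit{Theorem 3. The section $Sg$ exists and is unique. For every admissible $g$, $\dist(S^kg,g_s)\to0$ as $k\to\infty$, where $s=M[g]$.}

Existence follows as in Theorem~1: normalize $M[\tilde g]=s$ and replace the first factor in (\ref{eq:fan}) by $Z-\tau_0[\tilde g]$, with the target $Z$ held fixed. Uniqueness follows from (\ref{eq:comp}) with $Y=Z$. In particular $S$ preserves $M$, and $Sg_s=g_s$. For two sections $g,h$ with differences $D_n$, let $D_0'=\tau_0[Sh]-\tau_0[Sg]$ and $\chi'=\one\{D_0'>0\}$. Then (\ref{eq:comp}) reads
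\begin{equation}
\langle (D_0')^+\rangle\le\big\langle\chi'\,[(1-\alpha)D_0+\alpha D_1]\big\rangle\le\langle D_0^+\rangle\;.
\label{eq:contr}
\end{equation}
So $S$ does not increase distances, and $\dist(S^kg,g_s)$ decreases to some $\ell\ge0$.

The admissible sections with $M=s$ form a compact set, so the iterates have a limit point $h$. By continuity of $S$, $\dist(S^kh,g_s)=\ell$ for all $k$. The differences $D_n^k=\tau_n[S^kh]-\tau_n[g_s]$ have zero mean, so $\langle(D_0^k)^+\rangle=\ell/2$ for all $k$. Hence (\ref{eq:contr}) is an equality at every step, which forces $D_0^{k+1}>0$ whenever $D_0^k>0$ or $D_1^k>0$. By stationarity and induction, $D_0^k>0$ whenever one of $D_0^0,\dots,D_k^0$ is positive. If $\ell>0$, ergodicity then makes the probability of $D_0^k>0$ tend to one. The same argument applies to $D_0^k<0$, which is a contradiction. Thus $\ell=0$.

It remains to decide when the balanced sections are exact isophases. By (\ref{eq:pair}), a failure requires two points on a steepest segment, of which the one lying ahead has the longer MFRT. We exclude this by an estimate. Let the paths be piecewise smooth, with
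\begin{equation}
0<v_-\le\dot\theta-L|\dot r|\;,\qquad\dot\theta+L|\dot r|\le v_+\;.
\label{eq:speed}
\end{equation}
All return times, and $T$ itself, then lie in the interval $I=[t_-,t_+]$, where $t_\pm=2\pi/v_\mp$.

Assume that the process has a stationary density $p(\theta,r)$, continuous in $\theta$, with $\sup_\theta p$ integrable. Let $\E_x$ denote the time-stationary expectation conditioned on the present point $x=(\theta,r)$, for $r$ in the interior of $R$. We assume that the conditional law of the initial velocity and the future path obeys (\ref{eq:speed}) and is weakly continuous in $\theta$.

Finally, consider any two such points with $|r-r'|=\delta$ and $\theta-\theta'=L\delta$. We assume that the trajectories conditioned on them can be realized jointly so that
\begin{equation}\begin{aligned}
\E\sup_{t\in I}|r(t)-r'(t)|&\le q\,\delta\;,\\
\E\sup_{t\in I}|\theta(t)-\theta'(t)-L\delta|&\le b\,\delta\;,\\
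\E\big(|\dot\theta-\dot\theta'|+L|\dot r-\dot r'|\big)_{t=0}&\le K\delta\;.
\end{aligned}\label{eq:coup}\end{equation}
Here $q$ measures how well the amplitude is remembered after one cycle, and $b$ measures the nonisochronicity.

\textit{Theorem 4. Under these assumptions, if}
\begin{equation}
\frac{v_+}{v_-}\,(b+qL)+K\,(t_+-t_-)\le\frac{v_-}{v_+}\,L\;,
\label{eq:crit}
\end{equation}
\textit{then every balanced section is an isophase.}

Let $g$ be balanced and put $\psi=\theta-g(r)$. Let $\mathcal T$ be the time that $\psi$ needs to grow by $2\pi$ from its present value, and let $w=\dot\theta-\nabla g\cdot\dot r$ be its present rate. The gradient exists almost everywhere, by Rademacher's theorem. We first need a formula of Rice type~\cite{Rice}:
\begin{equation}\begin{gathered}
F_g(dr)=T\,p(x)\,H(r)\,dr\;,\\
H(r)=\E_x[w\,(\mathcal T-T)]\;,\qquad x=(g(r),r)\;.
\end{gathered}\label{eq:rice}\end{equation}
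To obtain it, take continuous functions $f$ and $\eta$, with $\eta$ of period $2\pi$, and compute the time average of $\eta(\psi)\dot\psi f(r)(\mathcal T-T)$ in two ways. With $\psi$ as the integration variable, it equals
\[
\frac1T\int_{-\pi}^{\pi}dc\;\eta(c)\int f\,dF_{g+c}\;.
\]
As an ensemble average it equals
\[
\int_{-\pi}^{\pi}dc\;\eta(c)\int dr\,f(r)\,p(x_c)\,\E_{x_c}[w\,(\mathcal T-T)]\;,
\]
where $x_c=(g(r)+c,r)$. Both inner integrals are continuous in $c$, and $\eta$ is arbitrary. Comparing them at $c=0$ gives (\ref{eq:rice}).

Suppose that $F_g\ne0$. Since $F_g$ has a density, there is a pair (\ref{eq:pair}) of interior points at which $g$ is differentiable and $H(r)>0>H(r')$. At both points the derivative of $g$ along the segment is $L$, while $|\nabla g|\le L$. Both gradients therefore equal $L(r-r')/\delta$. For the jointly realized trajectories this gives $\E|w-w'|\le K\delta$.

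Both trajectories start at $\psi=0$, and $\mathcal T'\in I$. By (\ref{eq:coup}),
\[
\psi(\mathcal T')-\psi(\mathcal T)=\psi(\mathcal T')-\psi'(\mathcal T')\ge L\delta-\Delta\;,
\]
where $\Delta\ge0$ and $\E\Delta\le(b+qL)\delta$. The left side equals $v(\mathcal T'-\mathcal T)$ for some $v\in[v_-,v_+]$, and $w$ lies in the same interval. Hence
\[
w\,(\mathcal T-\mathcal T')\le\frac{v_+}{v_-}\,\Delta-\frac{v_-}{v_+}\,L\delta\;.
\]
Using $|\mathcal T'-T|\le t_+-t_-$ and (\ref{eq:crit}), we find
\begin{multline*}
H(r)-H(r')=\E[w(\mathcal T-\mathcal T')]\\
+\E[(w-w')(\mathcal T'-T)]\le0\;.
\end{multline*}
This contradiction proves the theorem. For nearly uniform rotation, $v_+\approx v_-$, condition (\ref{eq:crit}) asks essentially that $b<(1-q)L$.

As an example we take the non-Markovian Stuart-Landau model of Ref.~\cite{SP}, with a telegraph signal in place of the Ornstein-Uhlenbeck noise. With $r$ denoting the logarithm of the radius, it reads
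\begin{equation}
\dot r=1+\sigma\zeta(t)-e^{2r}\;,\qquad\dot\theta=\omega-\kappa\,(e^{2r}-1)\;.
\label{eq:SL}
\end{equation}
Here $\omega>0$ and $0<\sigma<1$. The hidden variable $\zeta=\pm1$ is redrawn by a fair coin at rate $1/\gamma$, so its correlation time is $\gamma$.

In the stationary state, $r$ is a function of the past of $\zeta$ and fills the interval $R=\{|e^{2r}-1|\le\sigma\}$. It has a density, because its speed does not vanish inside $R$. The variable $\theta-\kappa r$ rotates with velocity $\omega-\kappa\sigma\zeta$ and forms, together with $\zeta$, an ergodic Markov process. Thus the observed process is ergodic, with $\theta$ uniform and independent of $(r,\zeta)$. The required continuity in $\theta$ follows from rotational symmetry. Stationarity gives $\E[f'(r)\dot r]=0$ for all smooth $f$, that is,
\begin{equation}
\E(\sigma\zeta\,|\,r)=e^{2r}-1\;.
\label{eq:hidden}
\end{equation}
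This fixes the conditional law of $\zeta$ and shows that $T=2\pi/\omega$. Since $|\dot r|\le2\sigma$, the bounds (\ref{eq:speed}) hold with $v_\pm=\omega\pm\sigma(|\kappa|+2L)$, provided $v_->0$.

To check (\ref{eq:coup}), take two initial amplitudes, say with $r>r'$; the other case is symmetric. By (\ref{eq:hidden}) we can choose $\zeta(0)\ge\zeta'(0)$, and we use the same redrawings for both trajectories. Then $y=\sigma(\zeta-\zeta')$ is nonnegative, and $\E y(t)\le2(1+\sigma)\delta e^{-t/\gamma}$. The difference $u=r-r'$ stays positive and obeys
\[
\dot u=y-(e^{2r}-e^{2r'})\le y-au\;,\qquad a=2(1-\sigma)\;.
\]
We integrate the inequality to bound $u$. Integrating the equality bounds $\int_0^t(e^{2r}-e^{2r'})$ by $\delta+\int_0^\infty y$. Together with the equations at $t=0$, this gives (\ref{eq:coup}) with
\begin{equation*}\begin{aligned}
q&=e^{-at_-}\Big[1+2(1+\sigma)\int_0^{t_+}e^{(a-1/\gamma)t}\,dt\Big]\;,\\
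b&=|\kappa|\,[1+2\gamma(1+\sigma)]\;,\\
K&=2(1+\sigma)(|\kappa|+2L)\;.
\end{aligned}\end{equation*}
As $\sigma\to0$ at fixed $L$, we have $v_\pm\to\omega$ and $q\to C(T)$, where
\[
C(t)=e^{-2t}\Big[1+2\int_0^te^{(2-1/\gamma)t'}dt'\Big]<1\quad(t>0)\;.
\]
Choose $L>|\kappa|(1+2\gamma)/[1-C(T)]$. Then (\ref{eq:crit}) holds for small $\sigma$. Thus, \textit{for all $\omega,\gamma>0$, all $\kappa$, and sufficiently weak noise, model (\ref{eq:SL}) has a unique family of exact isophases in the observed plane.}

We can also find their shape. Since $\dot\psi=\omega+O(\sigma)$ and $\mathcal T-T=O(\sigma)$, we have $w(\mathcal T-T)=2\pi-\psi(T)+O(\sigma^2)$. From (\ref{eq:SL}) and (\ref{eq:hidden}), $\E_x r(t)=C(t)\,r+O(\sigma^2)$. With the notation $Pg(r)=\E_x\,g(r(T))$, the equation $H=0$ becomes
\[
g(r)-Pg(r)=2\kappa r\int_0^TC(t)\,dt+O(\sigma^2)\;.
\]
This holds on a dense set, and hence everywhere by continuity.

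Define $\beta$ by $\beta[1-C(T)]=2\kappa\int_0^TC\,dt$. Then $h=g-\beta r$ satisfies $h-Ph=O(\sigma^2)$. By (\ref{eq:coup}), $P$ multiplies Lipschitz constants by at most $q<1$. Writing $h=\sum_{j<k}P^j(h-Ph)+P^kh$, we see that $h$ varies over $R$ by $O(k\sigma^2+q^k\sigma)$. We take $k$ proportional to $|\ln\sigma|$ and evaluate $\beta$ from $\dot C=-2C+2e^{-t/\gamma}$. The result is
\begin{equation}\begin{aligned}
g(r)&=\mathrm{const}+\beta r+O(\sigma^2|\ln\sigma|)\;,\\
\beta&=\kappa\left[1+2\gamma\,\frac{1-e^{-T/\gamma}}{1-C(T)}\right]\;,
\end{aligned}\label{eq:slope}\end{equation}
on an interval of length of order $\sigma$. The adiabatic approximation of Ref.~\cite{SP} corresponds to the slope $\kappa(1+2\gamma)$, which is the limit of (\ref{eq:slope}) for long periods. For short periods $\beta\sim2\kappa\gamma/T$, so the effect of memory is much larger.

The same model shows that exact isophases can be absent. Fix $\kappa\ne0$, $\sigma$, and $L$ with $v_->0$, and let $\gamma\to\infty$. After a switch of $\zeta$, the amplitude comes within $\epsilon$ of an end of $R$ in a time bounded independently of $\gamma$. All but a fraction $O(1/\gamma)$ of the cycles are therefore spent that close to one end. The cycles at the upper end make up a fraction bounded away from zero. For them
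\[
T_n[g]=\frac{2\pi}{\omega-\kappa\sigma}+O(\epsilon)\;,
\]
uniformly over admissible $g$. Taking $\epsilon$ small and then $\gamma$ large, we obtain $F_g(\{r>0\})\ne0$ for every admissible $g$. So \textit{for slow noise no admissible isophase exists}, while Theorems~1--3 still provide a unique phase.

Finally, we consider a single observed record, assuming only stationarity, ergodicity, finite mean period, and (\ref{eq:cone}). In (\ref{eq:bal}) we replace the brackets by the mean over $N$ consecutive cycles, and $T$ by the mean of the $T_n[g]$. We replace $M[g]$ by the mean $M_N[g]$ of $\tau_n[g]-\tau_n[0]$. (The record must extend by a bounded number of cycles at both ends.) No binning of the amplitudes is needed.

\textit{Theorem 5. The empirical problem has a solution $\hat g_N$ with $M_N[\hat g_N]=s$. Almost surely, any such solutions satisfy $\dist(\hat g_N,g_s)\to0$ as $N\to\infty$.}

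Under (\ref{eq:cone}) each passage time is continuous in $g$, and the empirical mismatches sum to zero. So the proof of Theorem~1 gives existence. Choose an integer $j$ with $jT>|s|$. Since $M_N[\pm2\pi j]\to\pm jT$, for large $N$ a solution lies neither wholly above $2\pi j$ nor wholly below $-2\pi j$. It therefore belongs to the compact set $\mathcal K$ of admissible functions bounded by $2\pi j+L\operatorname{diam}R$.

The quantities being averaged are continuous functions of $(g,f)\in\mathcal K\times\mathcal K$, and by (\ref{eq:dom}) their suprema are integrable. The ergodic theorem holds in norm for integrable variables with values in a separable Banach space~\cite{Krengel}. Hence the empirical means converge uniformly on $\mathcal K\times\mathcal K$, almost surely. Every limit point of $\hat g_N$ thus has $M=s$ and satisfies (\ref{eq:bal}) for $f\in\mathcal K$. Adding constants to $f$ extends this to all admissible $f$. By Theorem~2 the limit point is $g_s$, which proves the claim.

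In conclusion, the return-time definition of the phase does not require the Markov property. For stationary ergodic oscillations we have shown that (i) balanced sections exist through every point, and have constant MFRT wherever the slope bound is not attained. If each section is crossed once per cycle, then (ii) they are unique and define a uniformly distributed phase; (iii) they are found by a globally convergent iteration and can be estimated from one time series; and (iv) they are exact isophases under the criterion (\ref{eq:crit}), though not in general. Because no equations of motion enter, the results apply equally to colored noise, delayed feedback, and projections of chaotic attractors, whenever the stated conditions hold. White noise acting directly on the observed variables violates (\ref{eq:cone}). For such processes Theorem~1 still applies in the absence of grazing, but conditions for uniqueness in the presence of hidden variables remain to be found.

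\end{document}
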